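# The Hunter–Saxton equation: all commuting hierarchies of conserved densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all commuting pairs of $x,t$-independent conserved densities of the Hunter–Saxton equation, without restricting their order or functional form. Every nontrivial pair lies in an infinite commuting hierarchy, and these hierarchies form three explicit families. In particular, we prove Wang's conjecture that only three hierarchies start from her second order densities.

The same method applies to any hierarchy of commuting scalar Hamiltonian flows with the Gardner bracket. Unless a change of variables makes it linear, such a hierarchy commutes with a flow of order three or five.

## 1 Introduction

The Hunter–Saxton (HS) equation
$$u_{xt}=2uu_{xx}+u_x^2$$
describes orientation waves in a nematic liquid crystal [HS91]. Its evolutionary form
$$u_t=2uu_x-y,\qquad y=D_x^{-1}u_x^2, \tag{1}$$
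is bi-Hamiltonian, and $D_x^{-1}$ is one of its Hamiltonian operators [HZ94].

Put $u_i=\partial_x^iu$, $r=r_0=-1/u_1$ and $r_{i+1}=u_1^{-2}D_xr_i$. Wang [Wa10] found the conserved densities
$$T_k^{(\alpha_1,\dots,\alpha_k)}=u_1^2\,r_1^{\alpha_1}\cdots r_k^{\alpha_k},$$
which in general do not commute. Computing brackets for $k\le3$, she found three commuting hierarchies, starting from $T_1^{(\alpha)}$ with $\alpha=\frac12,-1,2$. She conjectured that no other hierarchy starts from a $T_1^{(\alpha)}$. She also found a commuting pair containing $T_2^{(0,1/3)}$, and left open how many more exist.

Tian and Liu [TL15] took $y$ as the independent variable and showed that every $u_1^2F(r_1,\dots,r_k)$ is conserved. They linearised two of Wang's hierarchies and related the third to the modified Korteweg–de Vries (mKdV) equation. They also found a recursion operator for the extra pair.

In the variable $y$ the bracket becomes the Gardner bracket. Meshkov and Sokolov [MS14a, MS14b] classified the integrable flows of orders three and five for this bracket. That their lists account for all hierarchies rests on a conjecture recorded in [MS14b]: every hierarchy contains a flow of one of these orders. Sanders and Wang [SW98, SW00] obtained classifications in all orders, but for homogeneous equations with constant leading coefficient. Bilge and Mizrahi [BM16] have partial results without these assumptions. For the related $K(m,m)$ equations, Vodová [Vo12] isolated the exponents corresponding to Wang's three values.

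In this paper we treat all orders, assuming neither polynomiality nor homogeneity. Theorem 1 gives the centraliser of every $x,t$-independent conserved density of the HS equation. The hierarchies that occur are point transforms of the known ones. What is new is that there are no others, and that one commuting partner forces an infinite hierarchy. Theorem 2 proves the conjecture of [MS14b] for hierarchies of Hamiltonian flows. Our main tool is the symbolic method of [SW98], applied to principal symbols at an arbitrary jet and combined with canonical densities [MSS91].

Section 2 fixes notation and collects the tools. Section 3 describes the conserved densities and states Theorem 1. Section 4 proves it and states Theorem 2, and Section 5 discusses what remains open. Two computations are placed in Appendix A, and the proof of Theorem 2 in Appendix B.

## 2 Definitions

### 2.1 Densities, brackets and separants

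All functions are complex analytic, and we work locally near a generic jet. Let $\mathcal A$ be the ring of functions of finitely many of $y,r,r_1,r_2,\dots$, with total derivative $D=\partial_y+\sum r_{i+1}\partial/\partial r_i$. Let $\mathcal F\subset\mathcal A$ consist of the functions independent of $y$ and $r$.

A *density* is a function modulo $D\mathcal A$, and its *order* is the least order of a representative. With $E=\delta/\delta r$, the Gardner bracket is
$$\{H,G\}=\int E(G)\,DE(H)\,dy. \tag{2}$$
A nontrivial density $H\in\mathcal F$ has positive order, since $E(H)=-D(\delta H/\delta r_1)$ cannot be a nonzero function of $y,r$ alone.

If $H$ has order $k\ge1$, its flow $r_t=K=DE(H)$ has order $n=2k+1$. Its *separant* is
$$s=\partial K/\partial r_n=(-1)^k\,\partial^2H/\partial r_k^2 .$$
We put $\rho=s^{-1/n}$ and disregard constant factors in $\rho$. We denote by $j$ the largest $i\ge1$ such that $\rho$ depends on $r_i$, with $j=0$ if there is none. Thus $j\le k$.

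A change of $(y,r)$ with constant Jacobian acts on the forms $H\,dy$. It multiplies $E(H)$ and the bracket by constants. It preserves orders and, up to a constant, the form $\rho\,dy$ (cf. [MS14b]).

For a second density $G$ we write $l$, $N=2l+1$, $r_\tau=\tilde K$ and $\tilde s$ for the corresponding objects. Let $A,B$ be the Fréchet derivatives of $K,\tilde K$. If $H$ and $G$ commute, so do their flows, and
$$B_t-[A,B]=A_\tau . \tag{3}$$
The following lemma is standard [MSS91].

**Lemma 1.** *Commuting densities $H,G$ of positive order have the same $\rho$. If $k<l$, then $\rho$ commutes with $H$.*

**Proof.** The leading coefficient of (3) gives $ns\,D\tilde s=N\tilde s\,Ds$. For $L=B^{1/N}$, equation (3) shows that $(L^{-1})_t-[A,L^{-1}]$ has order at most $n-N-1$. If $k<l$, its residue vanishes. The residue of a commutator is a total derivative, and $\operatorname{res}L^{-1}$ is proportional to $\rho$. ⋄

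In particular, two densities of the same positive order that commute with $H$ are proportional modulo densities of lower order.

### 2.2 Symbols

For $f\in\mathcal A$, put
$$f^{(m)}=\sum\frac{\partial^mf}{\partial r_{i_1}\cdots\partial r_{i_m}}\,\xi_1^{i_1}\cdots\xi_m^{i_m}.$$
Its *principal part* is its homogeneous component of highest degree in the $\xi_i$. Let $\xi_0=-\xi_1-\dots-\xi_m$ and $p_n=\xi_0^n+\dots+\xi_m^n$. For $m=2$, the polynomials symmetric in $\xi_0,\xi_1,\xi_2$ are generated by
$$X=-(\xi_0\xi_1+\xi_0\xi_2+\xi_1\xi_2),\qquad Y=\xi_0\xi_1\xi_2 .$$
Degrees in $\xi_1$ are taken with $\xi_2,\dots,\xi_m$ fixed. Both $X$ and $Y$ have degree $2$ in $\xi_1$, and $p_n$ has degree $n-1$ for odd $n$.

We use the following theorem of Beukers [Be97, SW98]. *For distinct odd $n,N\ge3$, the greatest common divisor of $p_n$ and $p_N$ divides $\Delta_m$, where*
$$\Delta_2=X^2Y,\qquad \Delta_3=p_3,\qquad \Delta_m=1\quad(m\ge4).$$

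**Lemma 2.** *Let $K,\tilde K$ be any commuting flows of odd orders $3\le n<N$. For $m\ge2$ put*
$$\varepsilon_m=\max(\deg K^{(m)}-n,\ \deg\tilde K^{(m)}-N).$$
*Suppose that $\varepsilon_m\neq-\infty$ and that $\varepsilon_m>\varepsilon_i+\varepsilon_{m+1-i}$ for $2\le i<m$. Then the principal parts of $K^{(m)}$ and $\tilde K^{(m)}$ are $sp_n\Phi$ and $\tilde sp_N\Phi$, where $\Phi$ has degree $\varepsilon_m$ and $\Delta_m\Phi$ is a polynomial.*

*For Hamiltonian flows, $\Phi=-\xi_0\Psi$, where $sp_n\Psi$ is the principal part of $E(H)^{(m)}$ and $\Delta_m\Psi$ is a polynomial symmetric in $\xi_0,\dots,\xi_m$.*

**Proof.** Take the $m$-th Fréchet derivative of $[K,\tilde K]=0$. The terms containing an undifferentiated flow are $(\tilde K^{(m)})_t$ and $(K^{(m)})_\tau$, of degree at most $N+\varepsilon_m$. For $2\le i<m$, a composition of an $i$-th and an $(m+1-i)$-th derivative has degree at most $n+N+\varepsilon_i+\varepsilon_{m+1-i}$.

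So only the compositions with $A$ and $B$ reach degree $n+N+\varepsilon_m$. They give $sp_n\tilde f=\tilde sp_Nf$, where $f,\tilde f$ are the components of $K^{(m)},\tilde K^{(m)}$ of degrees $n+\varepsilon_m$, $N+\varepsilon_m$. Beukers' theorem proves the first claim.

In the Hamiltonian case we cancel $-\xi_0$ from $f$ and $\tilde f$ before applying that theorem. Symmetry holds because $E(H)^{(m)}$ represents the $(m+1)$-th variation of $\int H\,dy$. ⋄

### 2.3 Canonical densities

Scale $H$ and $G$ so that $s=\rho^{-n}$ and $\tilde s=\rho^{-N}$. Put $d\sigma=\rho\,dy$, $\partial=\rho^{-1}D$ and $f'=\partial f$. We write $\simeq$ for equality modulo $\operatorname{Im}\partial$.

The second variation of $\int H\,dy$ in the direction $\rho\varphi$ has the form
$$\int\varphi S\varphi\,d\sigma=(-1)^k\int\big((\partial^k\varphi)^2+U(\partial^{k-1}\varphi)^2+\cdots\big)\,d\sigma , \tag{4}$$
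with $S$ self-adjoint. This defines $U=U_H$, and $\rho^{-1}A\rho=\partial S=\partial^n-U\partial^{n-2}+\cdots$. If $H,G$ commute and $n,N\ge5$, the coefficient of $\partial^{n+N-3}$ in (3) gives
$$U_H/n-U_G/N=\text{const}. \tag{5}$$

If $\rho_t=D\theta$, the *reciprocal transformation* replaces $\partial_t$ by $\partial_t-\theta\partial$, which commutes with $\partial$. A function $f$ is conserved by the new flow exactly when $f\rho$ commutes with $H$.

Suppose that $\rho$ commutes with both $H$ and $G$. The two new time derivatives have commutator $(\theta_\tau-\tilde\theta_t)\partial$. Up to this first order term, (3) holds for them with
$$A=\partial(S-\theta),\qquad B=\partial(\tilde S-\tilde\theta). \tag{6}$$
So the next lemma, a finite order form of the argument of [MSS91], applies to (6) when $5\le n<N$.

**Lemma 3.** *Let $\partial_t,\partial_\tau$ commute with $\partial$. Let $A=\partial^n-U\partial^{n-2}+\cdots$ and $B=\partial^N+O(\partial^{N-2})$ be differential operators with $3\le n\le N-2$ and $B_t-[A,B]=-U_\tau\partial^{n-2}+\cdots$. Put $L=B^{1/N}$.*

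*(a) There are constants $c_i$ with $A=L^n+\sum_{i=0}^{n-2}c_iL^i+O(\partial^{-1})$. Hence $\operatorname{res}L=-U/n+\mathrm{const}$. For $1\le i<n$, $\operatorname{res}A^{i/n}-\operatorname{res}L^i$ is a linear combination of $1$ and the $\operatorname{res}L^m$ with $1\le m\le i-2$.*

*(b) If $N\ge n+i$, then $(\operatorname{res}L^i)_t\simeq0$. If $N=n+i-1$, then $(\operatorname{res}L^i)_t\simeq-\frac iNU_\tau$.*

*(c) $(\operatorname{res}L)_t=\partial\operatorname{res}(L^n+\sum c_iL^i)$.*

**Proof.** The map $M\mapsto M_t-[A,M]$ is a derivation. Therefore
$$(L^i)_t-[A,L^i]=-\tfrac iNU_\tau\,\partial^{n+i-2-N}+\cdots,$$
and taking residues gives (b). For $i=1$ we see that $[A,L]$ has order at most $-1$. Since $[f\partial^m,L]=-f'\partial^m+\cdots$, we can subtract constant multiples of powers of $L$ from $A$ until the order is negative. This gives (a). The coefficient of $\partial^{-1}$ in the identity for $i=1$ then gives (c). ⋄

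## 3 Conserved densities of the Hunter–Saxton equation

We first show that the densities of [TL15] are essentially all the $x,t$-independent ones, and compute their bracket. Here $D=u_1^{-2}D_x$.

**Proposition 1.** *Every conserved density $T(u,u_1,\dots)$ of (1) with $x,t$-independent flux is equivalent to $c_0+c_1uu_1^2+u_1^2F$ with $F\in\mathcal F$. For $H,G\in\mathcal A$ independent of $y$, the bracket of $u_1^2H$ and $u_1^2G$ with respect to $D_x^{-1}$ is (2).*

**Proof.** The operator $D_t-2uD_x$ sends $u$ to $-y$ and $r$ to $1$, and it annihilates $r_1,r_2,\dots$. For $T=u_1^2F(u,r,r_1,\dots)$ it follows that
$$D_tT=D_x(2uT)+u_1^2F_r-yT_u .$$
Suppose that $u_1^2F_r-yT_u=D_xf(y,u,u_1,\dots)$. Then $f_{yy}$ is constant, so $T_u=c_1u_1^2+D_xf_1$ with $f_1$ free of $y$. Subtracting the conserved density $c_1uu_1^2$ and a total derivative, we may assume $T_u=0$.

Now $f_y$ and $f_u$ are constants, and $F_r=f_y-f_ur+Df_0(r,r_1,\dots)$. Integrating in $r$ proves the first claim, since $u_1^2r=-u_1$ and $u_1^2r^2=1$.

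For the second claim put $E=E(H)$. Write the Fréchet derivative of $H$ as $\psi\mapsto E\psi+D(\mathcal B\psi)$. Then $J=H-\mathcal Br_1$ satisfies $DJ=r_1E$. A variation $\delta u_1$ at fixed $x$ changes $y$ by $\eta$, where $D_x\eta=2u_1\delta u_1$. At fixed $y$ it changes $r$ by $\psi=u_1^{-2}\delta u_1-r_1\eta$. Hence
$$\delta(H\,dy)=(E+2u_1J)\,\delta u_1\,dx+d(H\eta+\mathcal B\psi-J\eta),$$
and the undifferentiated $\eta$ cancels in the last term.

Thus $\delta_u(u_1^2H)=-D_x(E-2z)$, where $z=J/r$. Let $\tilde E,\tilde z$ correspond to $G$. From $E\,dr=d(rz)$ and $\tilde E\,dr=d(r\tilde z)$ we obtain
$$(\tilde E-2\tilde z)\,d(E-2z)=\tilde E\,dE+2\,d(z\tilde z-\tilde zE).$$
This is the second claim. ⋄

The densities $1$, $u_1^2$ and $uu_1^2$ commute with all the others. It remains to study $\mathcal F$ modulo $D\mathcal A$. Let $\mathcal Z(H)$ denote the centraliser of $H$ in this Lie algebra.

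**Theorem 1.** *Let $\rho$ be one of the functions*
$$\begin{aligned}
\text{I.}\quad&\rho=c_0+c_1r_1, &&(c_0,c_1)\ne(0,0),\\
\text{II.}\quad&\rho=(c_0+c_1r_1+c_2r_1^2)^{1/2}, &&c_1^2\ne4c_0c_2,\\
\text{III.}\quad&\rho=\big(r_2+(c_0+c_1r_1)^3\big)^{1/3}, &&c_0,c_1\text{ arbitrary}.
\end{aligned}$$
*There is a commutative algebra $\mathcal C_\rho$ with a basis of densities $I_k\in\mathcal F$ of order $k$ and separant $\rho^{-2k-1}$. The index runs over all $k\ge1$ in cases I and II, and over all $k\ge2$ with $k\not\equiv1\pmod3$ in case III.*

*Let $H\in\mathcal F$ be nontrivial. If $H$ lies in some $\mathcal C_\rho$, then $\mathcal Z(H)=\mathcal C_\rho$. Otherwise $\mathcal Z(H)=\mathbb CH$.*

**Example.** In the original variables, the three families start from
$$\frac{u_2^2}{u_1^2(c_0u_1^4+c_1u_2)},\qquad \Big(c_0u_1^4+c_1u_2+c_2\frac{u_2^2}{u_1^4}\Big)^{1/2},\qquad \Big(u_3-\frac{4u_2^2}{u_1}+\Big(c_0u_1^2+c_1\frac{u_2}{u_1^2}\Big)^3\Big)^{1/3}.$$
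For $c_0=0$ the first is replaced by $u_1^6/u_2$. The four hierarchies of [Wa10, TL15] have $\rho=1$, $r_1$, $r_1^{1/2}$ and $r_2^{1/3}$.

## 4 Commuting symmetries and hierarchies

### 4.1 The separant of a commuting pair

In Propositions 2–4, $H,G\in\mathcal A$ are commuting densities of orders $1\le k<l$.

**Proposition 2.** *If $j\ge1$, then $j\le3$, and the function $\Psi$ of Lemma 2 for $m=2$ is*
$$\Psi=(-1)^{j+1}\,\frac{\rho_{r_j}}{\rho}\,\Big(\frac YX\Big)^{j-1}. \tag{7}$$
*If $j=2$, then $n,N\equiv\pm1\pmod 6$. If $j=3$, then $n,N\equiv1\pmod6$.*

**Proof.** The polynomial $E(H)^{(2)}$ has degree $2k$ in $\xi_1$, with leading coefficient $\sum_is_{r_i}\xi_2^i$. Hence $\varepsilon_2\ge j$.

The symmetric polynomial $X^2Y\Psi$ has total degree $\varepsilon_2+6\ge7$, and degree at most $6$ in $\xi_1$. Its monomials $X^aY^b$ therefore satisfy $2a+3b\ge7$ and $a+b\le3$. So it is a multiple of $X^2Y$, $XY^2$ or $Y^3$. That is, $\Psi=c\,(Y/X)^{i-1}$ with $i=\varepsilon_2\le3$ and $c\ne0$.

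The coefficient of $\xi_1^{2k}$ in $sp_n\Psi$ gives $s_{r_i}=(-1)^incs$. Thus $i=j$, and (7) follows. Finally, $X^{j-1}$ must divide $p_n$ and $p_N$. The multiplicity of $X$ in $p_n$ is $0,1,2$ for $n\equiv3,5,1\pmod6$ respectively. ⋄

**Proposition 3.** *If $j=0$, then $K$ and $\tilde K$ are polynomials in $r_1,r_2,\dots$ of weights at most $n$ and $N$, where $r_i$ has weight $i$.*

**Proof.** The claim is equivalent to $\varepsilon_m\le0$ for all $m$. Suppose that $m$ is the first index for which this fails. Then Lemma 2 applies, and $\deg\Psi\ge0$.

The coefficient of $\xi_1^{2k}$ in $E(H)^{(m)}$ is $\partial_r^{m-1}s$, which has degree zero. It does not enter the principal part, whose degree is at least $2k+1$. So $q=\Delta_m\Psi$ has smaller degree in $\xi_1$ than $\Delta_m$.

- For $m\ge4$ this forces $q=0$.
- For $m=3$, $q$ has degree at most $1$ in $\xi_1$. Invariance under $\xi_0\leftrightarrow\xi_1$ makes it independent of $\xi_1$. By symmetry it is constant, so $\deg\Psi=-3$.
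- For $m=2$, the monomials $X^aY^b$ of $q$ have $a+b\le2$, so $\deg\Psi\le-1$.

Each case is a contradiction. ⋄

**Proposition 4.** *If $j\ge2$, then after scaling $\rho^{j+1}=r_j+P$, where $P$ has order less than $j$.*

**Proof.** We must show that $c=(-1)^{j+1}\rho^j\rho_{r_j}$ is constant. Let $h,g$ be the third variations of $H/n$ and $G/N$ in the directions $\rho\varphi_0,\rho\varphi_1,\rho\varphi_2$.

We represent a trilinear form $\int f\,\partial^{i_0}\varphi_0\,\partial^{i_1}\varphi_1\,\partial^{i_2}\varphi_2\,d\sigma$ by $f\xi_0^{i_0}\xi_1^{i_1}\xi_2^{i_2}$, with the three variables now independent. Symmetric forms become polynomials in $X$, $Y$ and $Z=\xi_0+\xi_1+\xi_2$. Integration by parts replaces $fZ$ by $-f'$, and gives a unique representative free of $Z$.

Write $h=h_0+h_1+\cdots$ and $g=g_0+g_1+\cdots$, where the degree drops by one at each step. Write also $\pi_n=p_n/n=\sum_i\pi_{n,i}Z^i$. Since $D=\rho\partial$, formula (7) gives
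$$h_0=c\,\pi_{n,0}(Y/X)^{j-1},\qquad g_0=c\,\pi_{N,0}(Y/X)^{j-1}.$$

Take the third variation of $\{H,G\}=0$. It consists of $Ng$ with $\partial S$ applied to each argument in turn, minus $nh$ with $\partial\tilde S$ applied likewise, plus time derivatives of coefficients. The last terms have degree at most $\deg g$. Since $n\ge5$, the three highest degrees satisfy
$$\Big(\pi_n-\frac{U_H}np_{n-2}\Big)g=\Big(\pi_N-\frac{U_G}Np_{N-2}\Big)h. \tag{8}$$
The second highest degree gives
$$\pi_{n,0}\,g_1-\pi_{N,0}\,h_1=c'\,(\pi_{n,1}\pi_{N,0}-\pi_{N,1}\pi_{n,0})\,(Y/X)^{j-1}. \tag{9}$$

By homogeneity we may put $Y=1$. The identity $\sum_n\pi_n\zeta^n=-\log(1-Z\zeta-X\zeta^2-Y\zeta^3)$ yields
$$\begin{aligned}
n\equiv1\ (6):\quad&\pi_{n,0}=\tfrac{n-1}6X^2+O(X^5),&&\pi_{n,1}=1+O(X^3);\\
n\equiv5\ (6):\quad&\pi_{n,0}=X+O(X^4),&&\pi_{n,1}=O(X^2),\qquad\pi_{n,2}=\tfrac{n+1}6+O(X^3).
\end{aligned}$$
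In the second case $p_{n-2}=3$ at $X=Z=0$.

If $n\not\equiv N\pmod 6$, setting $X=0$ in (9) gives $c'=0$.

If $n\equiv N\equiv1$, the left side of (9) is divisible by $X^2$. The right side begins with $\frac{N-n}6c'X^{3-j}$, so again $c'=0$.

If $n\equiv N\equiv5$, then $j=2$. The third highest degree of (8) at $X=0$ reads
$$\tfrac{n-N}6\,c''=3c\,(U_H/n-U_G/N).$$
By (5), $c''$ is a constant multiple of $c$, so it has order at most $2$. Hence neither $c'$ nor $c$ depends on $r_2$. Then $\rho^3$ is affine in $r_2$ with nonzero slope, and $\rho c'=Dc$ is affine in $r_2$. This is possible only if $c'=0$. ⋄

**Proposition 5.** *Let $\rho=(r_j+P)^{1/(j+1)}$, where $j\in\{2,3\}$ and $P$ has order less than $j$. Suppose that $\rho$ commutes with a density $G$ of order greater than $j$. Then $j=2$. If moreover $\rho,G\in\mathcal F$, then $P=(c_0+c_1r_1)^3$.*

**Proof.** A constant multiple $H$ of $\rho$ has order $j$ and separant $\rho^{-2j-1}$. Lemma 3 applies to the operators (6) of $H$ and $G$, so $U\rho$ commutes with $\rho$. If $j=3$, then $U\rho$ has order $4$ by (A1). Its flow has order $9$, which contradicts Proposition 2.

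Let $j=2$ and $\rho,G\in\mathcal F$. We claim that $\rho\operatorname{res}A^{3/5}$ commutes with $\rho$. For $N>7$ this follows from Lemma 3(a,b).

For $N=7$, both $G$ and $U\rho$ have order $3$, by (A3). By Lemma 1, no density of order $1$ commutes with $\rho$, and $G$ is a linear combination of $U\rho$ and $\rho$. Thus $G$ commutes with $U\rho$, that is, $U_\tau\simeq0$. Lemma 3(a,b) again proves the claim.

By (A4), the density $\frac53\rho\operatorname{res}A^{3/5}$ is represented by
$$-\frac12P_4\,r_2\Big(W+\frac{P^2}W\Big)-\frac{Q^2}{5W},\qquad W=r_2+P,\quad Q=P_1^2-\frac32PP_2,$$
where $P_i=d^iP/dr_1^i$. Its second derivative in $r_2$ is
$$-P_4+\big(P^3P_4-\tfrac25Q^2\big)W^{-3}.$$
By Lemma 1 this is a constant multiple of $W^{-5/3}$, so it vanishes. Hence $Q=0$. If $P\ne0$, the second derivative of $P^{1/3}$ is $-\frac29P^{-5/3}Q$, so $P^{1/3}$ is affine in $r_1$. ⋄

### 4.2 The three families

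The reductions to the mKdV and Sawada–Kotera equations in the next proof are known from the theory of curve flows [CQ02]; see also [TL15].

**Proposition 6.** *The algebras $\mathcal C_\rho$ of Theorem 1 exist, and $\mathcal Z(H)=\mathcal C_\rho$ for every nonzero $H\in\mathcal C_\rho$.*

**Proof.** Linear changes of $(y,r)$ preserve $\mathcal F$. They reduce $\rho$ to $1$, $r_1^{1/2}$, $r_2^{1/3}$ or $(r_2+1)^{1/3}$. The densities constructed below for $r_2^{1/3}$ depend only on $r_2,r_3,\dots$. The substitution $r\mapsto r+y^2/2$ therefore takes care of $(r_2+1)^{1/3}$. We give the $I_k$ up to constant factors, and put $a=\rho'/\rho$.

For $\rho=1$ take $I_k=r_k^2$. These commute.

For $\rho=r_1^{1/2}$, the Hamiltonian $4\rho$ has $E=2a$ and $\theta=a'+a^2/2$. After the reciprocal transformation,
$$a_t=(\theta'-a\theta)'=a'''-\tfrac32a^2a'.$$
This is the mKdV equation. It has the homogeneous conserved densities $1$ and $(\partial^{k-2}a)^2+\cdots$ for $k\ge2$. Multiplying them by $\rho$ gives the $I_k$.

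For $\rho=r_2^{1/3}$ put $q=a'-a^2$. By (A2), the Hamiltonian $-\frac92\rho$ has $\theta=q''+3aq'-q^2$. After the reciprocal transformation, $\varphi=1/\rho$ satisfies
$$\varphi''=-q\varphi,\qquad\varphi_t=-(\theta\varphi)'=b\varphi'-\tfrac12b'\varphi,\qquad b=2q''+q^2 .$$
Hence
$$q_t=\tfrac12b'''+2qb'+q'b=\partial^5q+5qq'''+5q'q''+5q^2q'.$$
This is the Sawada–Kotera equation. It has the homogeneous conserved densities $1$, $q\simeq-a^2$, and $(\partial^iq)^2+\cdots$ for all $i\ge1$ prime to $3$. Multiplying them by $\rho$ gives $I_2$, $I_3$ and $I_{i+4}$.

By Lemma 1 and Proposition 2, a centraliser has at most one basis element of each order, and only the orders listed in Theorem 1 can occur. In cases II and III the $I_k$ therefore span $\mathcal Z(\rho)$.

Give $r_i$ weight $2i$ in case II and $3i$ in case III. Then $I_k$ has weight $2k-1$ or $2k-2$ respectively. The density $E(I_l)DE(I_k)$ lies in $\mathcal Z(\rho)$, and its weight has the opposite parity. So it is trivial, and $\mathcal C_\rho$ is commutative. The same count of orders now gives $\mathcal Z(H)=\mathcal C_\rho$ in all three cases. ⋄

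The brackets within $\mathcal C_\rho$ also vanish when $u_1^2$ is counted as nontrivial, as in [Wa10]. For $\rho=1$ this is clear. For $r_1^{1/2}$ and $r_2^{1/3}$ and $k\ne l$, write $E(I_l)DE(I_k)=Df$ with $f$ homogeneous, of weight at least $4$. Then $f_y$ and $f_r$, and for $r_2^{1/3}$ also $f_{r_1}$, are constants of positive weight. They vanish, so $f\in\mathcal F$ in every case.

**Proof of Theorem 1.** It remains to show that linearly independent commuting densities $H,G\in\mathcal F$ lie in some $\mathcal C_\rho$. By Lemma 1 we may pass to linear combinations with $k<l$. Then $\rho$ commutes with $H$.

*Step 1: $\rho$ is of type I, II or III.* Suppose that $j\ge2$. By Proposition 4, $\rho$ is a density of order $j$. If $k=j$, Lemma 1 shows that $H$ is a multiple of $\rho$, so $\rho$ commutes with $G$. In any case $\rho$ commutes with a density of order greater than $j$. By Proposition 5, it is of type III.

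Suppose that $\rho=\rho(r_1)$ is not affine. Then it is a density of order $1$, and Lemma 1 gives $\rho_{r_1r_1}=c\rho^{-3}$. The third derivative of $\rho^2$ therefore vanishes, and $\rho$ is of type II.

In cases II and III we have $H\in\mathcal Z(\rho)=\mathcal C_\rho$, and then $G\in\mathcal Z(H)=\mathcal C_\rho$.

*Step 2: type I.* After a linear change, $\rho=1$. By Proposition 3 and the homotopy formula, we may take $H$ and $G$ polynomial. Split them into nontrivial components of degree $m\ge2$ containing $d$ derivatives in total. It suffices to show that only $m=2$ occurs.

Suppose not, and give a component the weight $d+\lambda m$. Take the largest real $\lambda$ for which all components of $H$ have weight at most $2k+2\lambda$ and all those of $G$ have weight at most $2l+2\lambda$. These bounds are attained by $r_k^2$ and $r_l^2$. One of them is also attained by a component with $m\ge3$.

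Among the components of top weight, let $\hat H$ and $\hat G$ be those of highest degree. They commute, because the bracket respects both gradings. They are independent, because their weights differ.

One of them has degree at least $3$, so its separant is a nonconstant polynomial. By Step 1, this separant is a negative power of a function $\hat\rho$ of type I, II or III. This is impossible, since $\hat\rho^{\,6}$ is a polynomial. ⋄

**Corollary 1.** *Let $\alpha_k\ne0,1$. The centraliser of $T_k^{(\alpha_1,\dots,\alpha_k)}$ has dimension greater than one exactly for*
$$T_k^{(0,\dots,0,2)}\ (k\ge1),\quad T_1^{(-1)},\quad T_2^{(-5,2)},\quad T_1^{(1/2)},\quad T_2^{(-5/2,2)},\quad T_2^{(0,1/3)},\quad T_3^{(0,-7/3,2)}.$$
*In particular, Wang's conjecture holds.*

**Proof.** The function $\rho$ is a monomial, so it is $1$, $r_1$, $r_1^{1/2}$ or $r_2^{1/3}$. The density must be $H=r_k^2\rho^{-2k-1}$. For $\rho=1$ every $k$ occurs.

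In the other cases, for $k>j$, the principal part of $E(H)^{(2)}$ is proportional to $Y^j\Sigma$, where $\Sigma=\sum_{a<b}(\xi_a\xi_b)^{k-j}$. Formula (7) requires $nX^{j-1}Y\Sigma=\pm p_n$. At $\xi=(1,1,-2)$ this reads
$$3^{j-1}(2k+1)\,\big|1+2(-2)^{k-j}\big|=4^k-1 .$$
For $k\ge4$ the left side is smaller than the right.

For $k=3$ and $j=1$, Appendix A of [Wa10] shows that the two hierarchies contain $T_3^{(-7,0,2)}-7T_2^{(-9,4)}$ and $T_3^{(-7/2,0,2)}-\frac{35}{16}T_2^{(-11/2,4)}$. The terms $T_2$ have the wrong separant, so the terms $T_3$ do not lie in these hierarchies. The remaining six densities form three of the commuting pairs found in [Wa10]. ⋄

### 4.3 General densities

For every $F\in\mathcal A$, the density $u_1^2F(y,r-t,r_1,\dots)$ is conserved by the HS equation. It may depend on time and on the nonlocal variable $y$. The next theorem covers all these densities, with the bracket (2). Its proof is in Appendix B.

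**Theorem 2.** *Consider a set of pairwise commuting densities in $\mathcal A$ whose orders are positive and unbounded. Then either they all commute with one density of order $1$ or $2$, or an area-preserving change of $(y,r)$ makes all their flows linear, possibly inhomogeneous.*

In the first case the hierarchy consists of symmetries of a flow of order three or five, to which the classifications of [MS14a, MS14b] apply.

## 5 Discussion

The HS equation has conserved densities depending on arbitrary functions, but its $x,t$-independent commuting hierarchies depend on at most two parameters. Up to point transformations of $(y,r)$ there are three of them, governed by a linear equation, the mKdV equation and the Sawada–Kotera equation.

Theorem 2 assumes that the whole hierarchy is Hamiltonian, whereas [MS14b] defines integrability through arbitrary higher symmetries. We have not treated that weaker hypothesis. Nor have we shown that a single commuting pair suffices outside $\mathcal F$. Wang's questions about the other Hamiltonian operators of the HS equation, and about relations among its local recursion operators, are not addressed here.

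## Appendix A

Let $\rho^{j+1}=W=r_j+P$ and $a=\rho'/\rho$. The function $a$ is affine in $r_{j+1}$ with nonzero slope. For the variation $\delta r=\rho\varphi$ we have $\delta r_i=\rho^{i+1}(\partial+ia)\cdots(\partial+a)\varphi$. Write
$$\delta W/W=\partial^j\varphi+\alpha\,\partial^{j-1}\varphi+\beta\,\partial^{j-2}\varphi+\cdots .$$
The second variation of $\int\rho\,dy$ is proportional to
$$\int\Big[\Big(\frac{\delta W}W\Big)^2-\frac{j+1}j\,\frac{\delta^2W}W\Big]d\sigma .$$
Comparison with (4) gives
$$U=\alpha^2-\alpha'-2\beta-\tfrac{j+1}j\,b,\qquad b=\rho^{j-1}\,\partial^2P/\partial r_{j-1}^2 .$$

**The case $j=3$.** With $p=P_{r_2}/\rho$, we have $\alpha=6a+p$ and $\beta=4a'+11a^2+3ap+P_{r_1}\rho^{-2}$. Hence
$$U\simeq14a^2+6ap+(\text{a function of order at most }3). \tag{A1}$$

**The case $j=2$, $P=P(r_1)$.** With $P_i$ and $Q$ as in Proposition 5, put $p=P_1/\rho$, $w=P_2r_2/\rho^2$ and $R=Q/\rho^2$. Then
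$$\alpha=3a+p,\qquad\beta=a'+2a^2+ap,\qquad p'=w-ap,\qquad\tfrac32b=\tfrac32w+p^2-R .$$
The first variation gives $E(\rho)=\kappa/3$, where
$$\kappa=\beta-\alpha'=-2a'+2a^2+2ap-w .$$
The Hamiltonian $-\frac92\rho$ has separant $\rho^{-5}$, and its flow corresponds to $\varphi=-\frac32\kappa'$. From $\theta'=\rho_t/\rho=\delta W/3W$ we get
$$\theta=-\tfrac12\big(\kappa''+\alpha\kappa'+\tfrac12\kappa^2\big). \tag{A2}$$
Substitution in the formula for $U$ gives
$$U=\tfrac52\kappa+R\simeq5a^2+5ap-\tfrac52w+R . \tag{A3}$$

Here $S=\partial^4-\partial U\partial+V$ with $V\simeq\beta^2-\frac32ba^2$. For $A=\partial(S-\theta)$ put $\mu=\frac53\operatorname{res}A^{3/5}$. Then
$$\mu\simeq V-\theta-\tfrac15U^2\simeq\alpha'\big(\alpha'+\tfrac32\kappa\big)-\tfrac32ba^2-\kappa R-\tfrac15R^2 .$$
Since $\alpha'+\frac32\kappa=3a^2+2ap-\frac12w$, integration by parts gives
$$\begin{aligned}
\alpha'(\alpha'+\tfrac32\kappa)&\simeq\tfrac32aw'+\tfrac52apw-\tfrac12w^2-2a^2p^2,\\
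-\kappa R&\simeq-2aR'-2a^2R-2apR+wR .
\end{aligned}$$

Regard $w=P_2(\rho-P\rho^{-2})$ and $R$ as functions of $r_1$ and $\rho$. Then
$$w'=a(3b-2w)+w_{r_1}r_1',\qquad R'=-2aR+R_{r_1}r_1',\qquad r_1'=\rho^2-P/\rho,$$
and
$$\tfrac32w_{r_1}-2R_{r_1}=\tfrac32P_3(\rho+P\rho^{-2})-\tfrac52P_1P_2\rho^{-2}.$$
The terms in $a^2$ cancel, and we are left with
$$\mu\simeq a\Big[\frac32P_3\Big(W-\frac{P^2}W\Big)-\frac{2P_1Q}W\Big]-\frac12w^2+wR-\frac15R^2 .$$

Multiply by $\rho$ and use $\rho a=DW/3W$. Modulo $D\mathcal A$, the term containing $a$ becomes
$$-r_2\Big[\frac12P_4W+\frac1W\Big(\frac12P^2P_4+P_2Q+\frac12PP_2^2\Big)\Big].$$
The other terms become $\big(-\frac12P_2^2r_2^2+P_2Qr_2-\frac15Q^2\big)/W$. Adding them and dropping the total derivative $-\frac12P_2^2r_2$, we obtain
$$\rho\mu\equiv-\frac12P_4\,r_2\Big(W+\frac{P^2}W\Big)-\frac{Q^2}{5W}\pmod{D\mathcal A}. \tag{A4}$$

## Appendix B: Proof of Theorem 2

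We use two theorems of Sanders and Wang. Consider an equation $v_t=v_n+f(v,\dots,v_{n-1})$ that is homogeneous when $v_i$ has weight $\lambda+i$, and that has a symmetry of higher order.

- **[SW00].** Let $\lambda=0$, and let $f$ be polynomial in $v_1,v_2,\dots$ with power series coefficients in $v$. Then a change $v\mapsto\phi(v)$ turns the equation into $v_t=v_n$, or into a member of the potential mKdV or potential Kupershmidt hierarchy.
- **[SW98]** (see also [MNW07]). Let $\lambda>0$, and let $f$ be polynomial and nonlinear. Then, up to scaling, the equation lies in one of ten hierarchies. These are the Burgers, Ibragimov–Shabat, mKdV and Kupershmidt hierarchies, and the KdV, Sawada–Kotera and Kaup–Kupershmidt hierarchies together with their potential forms.

**Proof.** We may assume that all members of the set have order at least $3$. By Lemma 1, they share one $\rho$, which commutes with all of them.

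*Step 1: reduction to $j=0$.* If $j\ge2$, Propositions 2, 4 and 5 show that $\rho$ is a density of order $2$. If $j=1$ and $\rho$ is not affine in $r_1$, it is a density of order $1$. In both cases we are done.

Otherwise $\rho\,dy$ is a $1$-form on the $(y,r)$-plane. Choose area-preserving coordinates whose first coordinate is a first integral of this form. Then $\rho=\rho(y,r)$, and Proposition 3 applies to every member.

By (5) and Lemma 3, $U\rho$ commutes with every member. It is a polynomial in $r_1,r_2$ of weight at most $2$, so as a density it has order at most $1$. We may assume that its order is zero.

*Step 2: the terms of top weight.* Take the weight $n$ part $K^0$ of each flow, and freeze $y$ in it. These parts commute and are Hamiltonian. They conserve $1$, $r$, $r^2$ and $\rho$. The reciprocal transformation turns them into commuting equations to which [SW00] applies. (The commutator coefficient $\theta_\tau-\tilde\theta_t$ is constant and has no term of weight zero, so it vanishes.)

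Let $A_v$ be the Fréchet derivative of the transformed equation for $v=\phi(r)$, and let $A^0$ be that of $K^0$. The operator
$$M=\phi_r\,(1-r'D^{-1}\rho_r)$$
sends variations of $r$ at fixed $y$ to variations of $v$ at fixed $\sigma$. So $A_v=MA^0M^{-1}$ up to terms of order at most $1$. Therefore $\operatorname{res}A_v^{1/n}\simeq-U^0/n$, where $U^0$ is the weight $2$ part of $U$. By Step 1, $U^0\simeq0$.

The potential mKdV and potential Kupershmidt equations are
$$v_t=v_3+v_1^3,\qquad v_t=v_5+5(v_2-v_1^2)v_3-5v_1v_2^2+v_1^5 .$$
By Lemma 3(a), in their hierarchies $\operatorname{res}A_v^{1/n}$ is equivalent to a nonzero multiple of $v_1^2$. So the transformed equation is $v_t=v_n$.

The conserved densities of $v_t=v_n$ that depend only on $v$ are spanned by $1,v,v^2$. They include $1/\rho$, $r/\rho$ and $r^2/\rho$. Hence $v^i=Q_i/\rho$ for $i=0,1,2$, where the $Q_i$ form a basis of the polynomials in $r$ of degree at most $2$.

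As binary quadratic forms the $Q_i$ have no common root, and $Q_0Q_2=Q_1^2$. So $Q_0$ is a square. Thus $\rho=(a(y)+b(y)r)^2$, and $v$ is a fractional linear function of $r$ with denominator $a+br$.

If $b=0$, take the new coordinates $(\int a^2dy,\ r/a^2)$. If $b\ne0$, take $(\int b^{-2}dy,\ b^2r+ab)$. We arrive at
$$\rho=1,\quad v=r,\qquad\text{or}\qquad\rho=r^2,\quad v=1/r .$$
In the second case the members commute with $r^2$, so their flows do not depend on $y$.

*Step 3: polynomiality.* Apply the reciprocal transformation to the full flows. As in Step 2, they still commute. They take the form $v_t=v_n+f$, where $f$ is a polynomial in $v_1,v_2,\dots$ of weight at most $n-1$. Its coefficients depend on $v$, and also on $y$ if $\rho=1$.

The function $f$ does not depend on $v_{n-1}$. Indeed, $\partial K/\partial r_{n-1}=(k+1)Ds$ is homogeneous of weight $1$, and $\theta$ has weight at most $n-1$. So $v_{n-1}$ could occur only in the part of weight $n$, which is $v_n$.

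For any two of these flows, all $\varepsilon_m\le-1$. For $m\ge4$, Lemma 2 then gives $\varepsilon_m\le\max_i(\varepsilon_i+\varepsilon_{m+1-i})$, since a nonzero polynomial has nonnegative degree. By induction $\varepsilon_m\le-(m-1)/2$. So the flows are polynomial in $v$ as well.

Suppose that they are all linear. If $\rho=1$, we have the second alternative of the theorem. If $\rho=r^2$, the flows have constant coefficients and conserve $1/\rho=v^2$. They therefore contain only odd derivatives of $v$, and conserve $v_1^2$. This gives a density of order $1$.

*Step 4: the nonlinear case.* Take a nonlinear member of order $n$ and a member of order $N>n$. Give $v_i$ the weight $\lambda+i$. Take the largest $\lambda$ for which the two flows have weights at most $n+\lambda$ and $N+\lambda$. Then $\lambda>0$.

Their parts of top weight, with $y$ frozen at a generic value, commute. One of these parts is nonlinear, and so both are, by Lemma 2. Thus [SW98] applies. The Burgers and Ibragimov–Shabat hierarchies are excluded, because their members depend on $v_{n-1}$.

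Each remaining hierarchy contains a flow $v_t=K_0$ of order $\nu$ from the following table. The pair $(\beta,\gamma)$ is $(10,20)$, $(5,5)$ or $(10,25)$, and the dots denote terms of degree at least three. The last column gives the quadratic part of the flux of $\partial K_0/\partial v_{\nu-2}$, modulo total derivatives.

| $K_0$ | $\nu$ | $\lambda$ | flux |
|---|---|---|---|
| $v_3+v_1^2$ | 3 | 1 | $2v_1^2$ |
| $v_3+v^2v_1$ | 3 | 1 | $-3v_1^2$ |
| $v_5+\beta vv_3+\gamma v_1v_2+\cdots$ | 5 | 2 | $\frac12\beta(\gamma-3\beta)v_1^2$ |
| $v_5+\beta v_1v_3+\frac12(\gamma-\beta)v_2^2+\cdots$ | 5 | 1 | $\frac12\beta(\gamma-3\beta)v_2^2$ |
| $\big(v_4+5(v_1-v^2)v_2-5vv_1^2+v^5\big)'$ | 5 | 1 | $-25v_2^2$ |

Let $A$ be the Fréchet derivative of the full flow $v_n+f$, and put $I=\operatorname{res}A^{\nu/n}$. Apply Lemma 3(a,b), taking $B$ from members of arbitrarily high order. It shows that every member conserves $I$.

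The polynomial $I$ has weight at most $\nu+1$. Apply Lemma 3(c) to $K_0$ and the top weight part of $v_n+f$; the constants $c_i$ vanish by homogeneity. It shows that the weight $\nu+1$ part of $I$ is $1/\nu$ times the flux of $\partial K_0/\partial v_{\nu-2}$.

By the table, $\delta I/\delta v$ therefore contains a nonzero multiple of $v_{\nu+1-2\lambda}$, and its weight allows no higher derivative. Since $\nu+1-2\lambda$ is $2$ or $4$, the density $I\rho$ has order $1$ or $2$. ⋄

## References

- [Be97] F. Beukers, On a sequence of polynomials, *J. Pure Appl. Algebra* 117/118 (1997) 97–103.
- [BM16] A.H. Bilge and E. Mizrahi, On the classifications of scalar evolution equations with non-constant separant, arXiv:1605.01173.
- [CQ02] K.-S. Chou and C. Qu, Integrable equations arising from motions of plane curves, *Physica D* 162 (2002) 9–33.
- [HS91] J.K. Hunter and R. Saxton, Dynamics of director fields, *SIAM J. Appl. Math.* 51 (1991) 1498–1521.
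- [HZ94] J.K. Hunter and Y. Zheng, On a completely integrable nonlinear hyperbolic variational equation, *Physica D* 79 (1994) 361–386.
- [MNW07] A.V. Mikhailov, V.S. Novikov and J.P. Wang, Symbolic representation and classification of integrable systems, arXiv:0712.1972.
- [MS14a] A.G. Meshkov and V.V. Sokolov, Integrable evolution Hamiltonian equations of the third order with the Hamiltonian operator $D_x$, arXiv:1401.6844.
- [MS14b] A.G. Meshkov and V.V. Sokolov, Integrable Hamiltonian equations of fifth order with the Hamiltonian operator $D_x$, arXiv:1406.5916.
- [MSS91] A.V. Mikhailov, A.B. Shabat and V.V. Sokolov, The symmetry approach to classification of integrable equations, in *What is Integrability?*, Springer, 1991.
- [SW98] J.A. Sanders and J.P. Wang, On the integrability of homogeneous scalar evolution equations, *J. Differential Equations* 147 (1998) 410–434.
- [SW00] J.A. Sanders and J.P. Wang, On the integrability of non-polynomial scalar evolution equations, *J. Differential Equations* 166 (2000) 132–150.
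- [TL15] K. Tian and Q.P. Liu, Conservation laws and symmetries of Hunter–Saxton equation: revisited, arXiv:1501.03666.
- [Vo12] J. Vodová, A complete list of conservation laws for non-integrable compacton equations of $K(m,m)$ type, arXiv:1206.4401.
- [Wa10] J.P. Wang, The Hunter–Saxton equation: remarkable structures of symmetries and conserved densities, *Nonlinearity* 23 (2010) 2009; arXiv:1008.3085.
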